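\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the theorem on element orders in covers of $L_4(q)$ and $U_4(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$ and let $L$ be $\operatorname{PSL}_4(q)$ or
$\operatorname{PSU}_4(q)$. Grechkoseeva and Skresanov showed that the split extension of any
nonzero $L$-module in characteristic $p$ by $L$ has an element order that does not occur in $L$.
We give a shorter proof, in which the required element is written down explicitly, with no use of
primitive prime divisors and no congruences to solve.
\smallskip

\noindent
{\bf Keywords:} linear group, unitary group, spectrum, cover, weight, defining characteristic.
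\smallskip

\noindent
{\bf MSC:} 20D06, 20D60, 20C20.
\end{abstract}

\maketitle

\section{Introduction}

By a proper cover of a finite group $L$ we mean a finite group that maps onto $L$ with nontrivial
kernel. Must every proper cover of $\operatorname{PSL}_n(q)$, $n\geqslant 3$, have an element order
that $\operatorname{PSL}_n(q)$ itself lacks? This is Problem 14.60 of the Kourovka
Notebook~\cite{Kou}. Zavarnitsine \cite{Zav1} gave a positive answer except when $n=4$ and $q$ is
odd and not prime. A counterexample proposed in \cite{Zav2} proved to be erroneous, and the remaining
case was settled in 2020 by Grechkoseeva and Skresanov \cite{GS}, along with the unitary case and
Problem 17.73\,(a). The purpose of this note is to simplify their proof.

The question belongs to the theory of recognition by spectrum, surveyed in \cite{Survey}. The
spectrum $\omega(H)$ of a group $H$ consists of the orders of its elements, and $L$ is called
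recognizable among covers if no proper cover of $L$ has spectrum $\omega(L)$. The following theorem
of \cite{GS} was the last step in determining the simple groups with this property
\cite[Corollary~1]{GS}. That list is in turn part of the recently completed solution of the
recognition problem for simple groups \cite{GSV}.

\begin{theorem}\label{t:1}
Suppose that $p$ is an odd prime, $q=p^m$, and $L$ is $\operatorname{PSL}_4(q)$ or
$\operatorname{PSU}_4(q)$. Then $\omega(W\rtimes L)\neq\omega(L)$ for every nonzero $L$-module $W$
over a field of characteristic $p$.
\end{theorem}

As in \cite{Zav1} and \cite{GS}, we use weights to find a semisimple element that fixes a nonzero
vector and whose order, multiplied by $p$, lies outside $\omega(L)$. Both lemmas below are known:
Lemma~\ref{l:orders} is a small part of Buturlakin's description of $\omega(L)$ \cite{But}, and
Lemma~\ref{l:weights} comes from \cite{Zav1}. We include their proofs. The case where all $k_i$ in
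Lemma~\ref{l:weights} are even is handled essentially as in \cite{GS}. From \cite{GS} we also take the
torus used in the other case and the idea of altering a weight in a single tensor factor.

The simplification concerns that other case, where the difficulty lies. In \cite{GS} it takes three
different constructions of elements of prescribed order. The last of them requires solving a
congruence, comparing the $2$-parts of its coefficients, and repairing the coefficients in two further
subcases. We do not prescribe the order. Identity \eqref{e:key} reduces the requirement on the order
to a condition on the ratio of two eigenvalues, and after two independent adjustments of the weight
these eigenvalues are given by a formula. The same identity yields Lemma~\ref{l:orders}.

\section{Proof of the main result}

We first fix notation and prove the two lemmas. Put $Q=q$ in the linear case and $Q=-q$ in the
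unitary case, and let
$$d=\gcd(4,Q-1),\qquad e=(Q-1)/d,\qquad N=(Q+1)e=(q^2-1)/d.$$
Let $F$ be an algebraic closure of $\mathbb F_p$. The group $C=\{t\in F^\times\mid t^Q=t\}$ is
cyclic of order $|Q-1|$. We fix a generator $\theta$ of $C$, so that $\theta^e$ has order
$d\in\{2,4\}$. Every $y\in C$ satisfies $y^{Q+1}=y^2$ and $y^{4e}=1$. Hence if $y,z\in C$ and
$x^{Q+1}yz=1$, then
\begin{equation}\label{e:key}
(x/y)^N=(y^{-3}z^{-1})^e=(y/z)^e.
\end{equation}

Let $G=\operatorname{SL}_4(F)$ and let $S\leqslant G$ be $\operatorname{SL}_4(q)$ or
$\operatorname{SU}_4(q)$, so that $L$ is $S$ modulo scalars. The group $S$ is the set of fixed points
of a Steinberg endomorphism of $G$ which raises diagonal matrices to the power $Q$. By the
Lang--Steinberg theorem, a conjugacy class of $G$ meets $S$ exactly when this endomorphism preserves
it \cite[Theorem 21.11]{MT}. Thus a diagonal matrix of $G$ is conjugate to an element of $S$ if and
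only if the multiset of its eigenvalues is invariant under $t\mapsto t^Q$.

\begin{lemma}\label{l:orders}
If $k$ is coprime to $p$ and $pk\in\omega(L)$, then $k$ divides $Q-1$ or $N$.
\end{lemma}

\begin{proof}
Lift an element of order $pk$ to $S$ and let $s$ be the semisimple part of the lift. Then $s$ has order
$k$ modulo scalars. It commutes with a nontrivial unipotent element, so it has a repeated eigenvalue
$y$. If all eigenvalues of $s$ lie in $C$, then $s^{Q-1}=1$. If $y\notin C$, then the eigenvalues are
$y,y,y^Q,y^Q$ with $y^{Q^2}=y$, so $s^{Q+1}$ is scalar, and so is $s^N$. Otherwise the eigenvalues are
$x,x^Q,y,y$ with $x\notin C$ and $y\in C$. Then \eqref{e:key} gives $x^N=y^N$. Raising this to the
power $Q$, we get $(x^Q)^N=y^N$, and again $s^N$ is scalar.
\end{proof}

Weights of $G$ are taken with respect to the diagonal torus. Let $\chi_j$ be the weight sending a
diagonal matrix to its $j$th diagonal entry; thus $\chi_1+\chi_2+\chi_3+\chi_4=0$.

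\begin{lemma}\label{l:weights}
Every irreducible $FS$-module $M$ extends to a rational $G$-module with the following property.
There are $k_0,\dots,k_{m-1}\in\{0,1,2,3\}$ such that
$$\mu=\mu_0+p\mu_1+\dots+p^{m-1}\mu_{m-1}$$
is a weight of $M$ whenever each $\mu_i$ is a sum of $k_i$ distinct weights among
$\chi_1,\dots,\chi_4$.
\end{lemma}

\begin{proof}
By Steinberg's theorems \cite[Theorems 41 and 43]{St}, $M$ is the restriction of
$M_0\otimes M_1^{(p)}\otimes\dots\otimes M_{m-1}^{(p^{m-1})}$, where the $M_i$ are irreducible
$G$-modules with $p$-restricted highest weights and the superscripts denote Frobenius twists. By the
theorem of Suprunenko and Premet \cite{Sup,Pre}, $M_i$ has the same set of weights as the irreducible
$\operatorname{SL}_4(\mathbb C)$-module with the same highest weight. So if $\sum c_j\chi_j$ is a
weight of $M_i$ and $c_j\geqslant c_l+2$, then subtracting the root $\chi_j-\chi_l$ gives another
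weight of $M_i$. This step lowers $\sum c_j^2$, so we eventually reach a weight whose coefficients
differ by at most $1$. It is a sum of $k_i$ distinct $\chi_j$ for some $k_i\leqslant3$, and its images
under the Weyl group are all such sums.
\end{proof}

We now turn to Theorem \ref{t:1}. Let $W_0$ be the $\mathbb F_p$-span of the $L$-orbit of a nonzero
vector of $W$, and apply Lemma~\ref{l:weights} to an irreducible submodule $M$ of
$F\otimes_{\mathbb F_p}W_0$. It is enough to find a diagonal matrix $h\in G$ such that
\begin{enumerate}
\item[(a)] the map $t\mapsto t^Q$ permutes the eigenvalues of $h$, counted with multiplicity;
\item[(b)] neither $h^{Q-1}$ nor $h^N$ is scalar;
\item[(c)] $\mu(h)=1$ for some weight $\mu$ of $M$.
\end{enumerate}
Indeed, by (a), $h$ is conjugate to an element of $S$. Let $g$ be the image of that element in $L$ and
let $k$ be the order of $g$, which is coprime to $p$. By (b) and Lemma~\ref{l:orders},
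$pk\notin\omega(L)$. By (c), $g$ has eigenvalue $1$ on $M$, and therefore fixes a nonzero vector
$w\in W_0$. Then $wg\in W\rtimes L$ has order $pk$.

Suppose first that all $k_i$ are even. Take $t\in F^\times$ of order $q^2+1$ and put
$h=\diag(t,t^{-1},t^Q,t^{-Q})$. Then (a) holds because $t^{Q^2}=t^{-1}$, and (b) holds because
$h^{q^2-1}=h^{-2}$ is not scalar. For (c), take each $\mu_i$ to be $0$ or $\chi_1+\chi_2$.

From now on, let $k_j$ be odd for some $j$. We choose each $\mu_i$ from the following options:
$$
\begin{array}{c|c|c|c|c}
k_i & 0 & 1 & 2 & 3\\ \hline
\mu_i & 0 & \chi_3\ \text{ or }\ \chi_4 & \pm(\chi_3+\chi_4) & -\chi_3\ \text{ or }\ -\chi_4
\end{array}
$$
Every choice gives a weight $\mu=a\chi_3+b\chi_4$ of $M$, with $a+b\equiv\sum k_i\pmod 2$. The
matrix $-I\in S$ acts trivially on $M$, so $a+b$ is even. In particular, $k_j$ is not the only odd
$k_i$, and hence $q\geqslant p^2\geqslant 9$. We claim that for a suitable choice there are
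$y,z\in C$ with
\begin{equation}\label{e:yz}
y^az^b=1\qquad\text{and}\qquad (y/z)^e\neq1.
\end{equation}

If no $k_i$ equals $2$, we can make $b=0$, and then $y=1$, $z=\theta$ will do. So let $k_i=2$ for some
$i$. Switching $\mu_i$ to its other option changes $a+b$ by $\pm4p^i$, so we can arrange that
$8\nmid a+b$. Switching $\mu_j$ preserves $a+b$ and changes $b$ by $\pm p^j$, so we can also make $b$,
and hence $a$, even. Put
$$y=\theta^{b/2},\qquad z=\delta\theta^{-a/2},\qquad\text{where }\delta=\pm1.$$
Then $y^az^b=1$ and $(y/z)^e=\delta^e(\theta^e)^{(a+b)/2}$. If $d=4$, the last expression differs from
$1$ for $\delta=1$, since $4\nmid(a+b)/2$. If $d=2$, then $e$ is odd, so it differs from $1$ for one of
the two values of $\delta$. This proves the claim.

The equation $x^{Q+1}yz=1$ has $|Q+1|>2$ solutions $x\in F^\times$. At most two of them lie in $C$,
where the equation reads $x^2yz=1$. Take a solution $x\notin C$ and put
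$$h=\diag(x,x^Q,y,z)\in G.$$
Since $x^{Q^2-1}=(yz)^{1-Q}=1$, condition (a) holds. Condition (b) holds because
$(x/y)^{Q-1}=x^{Q-1}\neq1$ and, by \eqref{e:key} and \eqref{e:yz}, $(x/y)^N=(y/z)^e\neq1$. Finally,
$\mu(h)=y^az^b=1$, which is (c). Theorem~\ref{t:1} is proved.

\end{document}
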